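# A short proof of Krylov's $\Psi/K$ approximation theorem for stochastic differential games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov proved that the value function of a uniformly nondegenerate stochastic differential game in a smooth domain differs from the solution of the cut-off Isaacs equation $\max(H[u],P[u]-K)=0$ by at most $N\Psi/K$, where $\Psi$ is comparable to the distance to the boundary. His proof passes through a degenerate game on a hypersurface in four more dimensions. We prove the same theorem, under the same hypotheses, by doubling the variables with an explicit penalty adapted to the boundary.

## 1. The theorem

Let $A,B$ be separable metric spaces. For $(\alpha,\beta)\in A\times B$, let $\sigma^{\alpha\beta}$, $b^{\alpha\beta}$, $c^{\alpha\beta}$, $f^{\alpha\beta}$ be functions on $\mathbb R^d$ with values in $\mathbb R^{d\times d_1}$, $\mathbb R^d$, $[0,\infty)$, $\mathbb R$, respectively. We make the assumptions of [11]:

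- These functions are bounded and Lipschitz in $x$, uniformly in $(\alpha,\beta)$. They are continuous in $\beta$, and continuous in $\alpha$ uniformly in $\beta$.
- The matrices $a^{\alpha\beta}=\frac12\sigma^{\alpha\beta}(\sigma^{\alpha\beta})^*$ satisfy $\delta I\le a^{\alpha\beta}\le\delta^{-1}I$ for some $\delta\in(0,1)$.
- $G\subset\mathbb R^d$ is a bounded $C^3$ domain, and $g\in C^3(\mathbb R^d)$.

We usually omit the indices $\alpha,\beta$. Put
$$
Lu=\operatorname{tr}(aD^2u)+b\cdot Du-cu,\qquad H[u]=\sup_\alpha\inf_\beta\,(Lu+f).
$$
As in [11], fix a barrier $\Psi\in C^3_{loc}(\mathbb R^d)$ such that, for all $\alpha,\beta$,
$$
\Psi>0\ \text{ and }\ (L+c)\Psi\le-1\ \text{ in }G,\qquad \Psi=0\ \text{ and }\ |D\Psi|\ge1\ \text{ on }\partial G.
$$
In $G$, such a function is comparable to $\operatorname{dist}(\cdot,\partial G)$.

The theorem compares the following two functions.

**The value function $v$.** Consider the game with dynamics $dx_t=\sigma\,dw_t+b\,dt$, discount rate $c$, running cost $f$, and cost $g$ at the first exit from $G$. Its value $v$ is the infimum over nonanticipating $\beta$-strategies of the supremum over $\alpha$-controls of the expected cost. We use only the standard fact that $v\in C(\bar G)$, $v=g$ on $\partial G$, and $H[v]=0$ in $G$ in the viscosity sense ([9, Theorem 2.1 and Remark 2.2]; see also [3, 5]).

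**The approximation $u_K$.** Let $P[u]=P(D^2u,Du,u)$ be the operator constructed in [6]. The function $P$ is Lipschitz, nondecreasing in $D^2u$, and nonincreasing in $u$. By [6, Theorem 1.1], for $K\ge1$ the problem
$$
F_K[u]:=\max(H[u],P[u]-K)=0\ \text{ a.e. in }G,\qquad u=g\ \text{ on }\partial G
$$
has a unique solution $u_K\in C^{0,1}(\bar G)\cap C^{1,1}_{loc}(G)$, and $|Du_K|\le NK$ with $N$ independent of $K$. We use this last bound only for bounded $K$. A $C^{1,1}_{loc}$ function that solves a continuous elliptic equation a.e. is a viscosity solution, by Bony's maximum principle [1, 12]. This applies to $u_K$.

**Theorem** (Krylov [11, Theorem 2.2]). *There is a constant $N$ such that, for all $K\ge1$,*
$$
0\le u_K-v\le N\Psi/K\quad\text{in }G.
$$

### Previous results

The rate $1/K$ was conjectured in [6]. Krylov proved convergence in [7], and the rate $1/K$ in the whole space in [8]. In [10] he used PDE methods, including $C^{1+\chi}$ estimates, to obtain an unweighted rate $K^{-\xi}$ for some $\xi\in(0,1)$. That result allows Hölder coefficients.

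The only earlier proof of the Theorem that I know is the one in [11]. It has four parts:

1. A dynamic programming principle for degenerate games.
2. A lift of the game to $\{\Psi(x)=|y|^2\}\subset\mathbb R^{d+4}$. The lifted value is identified with $v/\Psi$ using invariance under changes of time and measure [9].
3. A Lipschitz estimate on that hypersurface, which builds on the interior Lipschitz estimate for $v$.
4. A game representation of $u_K$ and a comparison of nearly optimal strategies.

### What is new

We replace all four parts by one maximum principle computation, Proposition 3. Beyond the facts about $v$ and $u_K$ recalled above, the only tool is the Crandall–Ishii lemma. We need no boundary regularity of $v/\Psi$ other than boundedness.

The idea is easiest to see without the weight. Maximize $u_K(x)-v(y)-k|x-y|^2$, where $k$ is a small multiple of $K$. At the maximum $D^2u_K\le 2kI$, so the cut-off is inactive. Since $v$ is Lipschitz, $|x-y|\le N/k$. The usual comparison error $k|x-y|^2+|x-y|$ is therefore of order $1/K$.

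To obtain the weight, we compare the quotients by $\Psi$, using the penalty
$$
k\,\frac{(\Psi(x)-\Psi(y))^2+\eta(x)|x-y|^2}{\Psi(x)},\qquad \eta=\frac{1-e^{-\mu\Psi}}{\mu}.
$$
The leading singular term created by the division has a favourable sign. Together with the concavity of $\eta$ as a function of $\Psi$, it absorbs the errors near $\partial G$.

Several ingredients are borrowed. Division by $\Psi$ comes from [11]. The observation that a penalty of size a small multiple of $K$ switches off the cut-off appears in [10, Section 3]. Our penalty is a two-point analogue of the barriers of the type $|\xi|^2+(D\Psi\cdot\xi)^2/\Psi$ in Krylov's method of quasiderivatives; see [13]. Lemma 2 is the argument of Ishii and Lions [4], included for completeness.

## 2. Standard preliminaries

Differential inequalities for continuous functions are understood in the viscosity sense in $G$. Thus $F[u]\ge0$ means that $F[\varphi](x)\ge0$ whenever $\varphi\in C^2$ touches $u$ from above at $x\in G$.

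**Reduction to $g=0$.** Replace $v$ and $u_K$ by $v-g$ and $u_K-g$, replace $f$ by $f+Lg$, and replace $P[\,\cdot\,]$ by $P[\,\cdot+g]$. Since $g\in C^3$, the new $f$ is uniformly bounded and Lipschitz on $\bar G$. The new $P$ depends on $x\in\bar G$, but it is still Lipschitz and has the same monotonicity. From now on $g=0$.

**Barriers.** Put $C=1+\sup_{\alpha,\beta}\sup_G|f|$. If $u,w\in C(\bar G)$ vanish on $\partial G$ and $K>\sup_G P[C\Psi]$, then
$$
F_K[u]\ge0\ \Longrightarrow\ u\le C\Psi,\qquad\quad H[w]\le0\ \Longrightarrow\ w\ge-C\Psi. \tag{1}
$$
Indeed, if the first conclusion failed, then $C\Psi+m$ would touch $u$ from above in $G$ for some $m>0$. This is impossible because $F_K[C\Psi+m]<0$. The second implication follows in the same way from $H[-C\Psi-m]>0$. Since $F_K\ge H$ for every $K$, we obtain in particular $|v|\le C\Psi$.

The following form of the Crandall–Ishii lemma lets us compute with smooth functions.

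**Lemma 1.** *Let $F$ be $H$ or $F_K$, let $u,w\in C(G)$ satisfy $F[u]\ge0\ge H[w]$, and let $0<\psi\in C^2(G)$. Suppose that*
$$
\frac{u(x)}{\psi(x)}-\frac{w(y)}{\psi(y)}-\phi(x,y)
$$
*has a local maximum at $(x_0,y_0)\in G\times G$, and that $\phi$ is $C^2$ near this point. Then for each $\theta>0$ there are $\tilde u,\tilde w\in C^2(G)$ such that the same expression with $\tilde u,\tilde w$ in place of $u,w$ has a local maximum at $(x_0,y_0)$, and*
$$
\tilde u(x_0)=u(x_0),\qquad \tilde w(y_0)=w(y_0),\qquad F[\tilde u](x_0)\ge-\theta,\qquad H[\tilde w](y_0)\le\theta.
$$

*Proof.* The functions $U=u/\psi$ and $W=w/\psi$ are a subsolution and a supersolution for the continuous operators $F[\psi\,\cdot\,]$ and $H[\psi\,\cdot\,]$, respectively. By [2, Theorem 3.2], for each $\gamma>0$ there are symmetric matrices $X,Y$ with
$$
(D_x\phi,X)\in\bar J^{2,+}U(x_0),\qquad(-D_y\phi,Y)\in\bar J^{2,-}W(y_0),\qquad \operatorname{diag}(X,-Y)\le D^2\phi+\gamma I.
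$$
Here $\bar J^{2,\pm}$ are the closed semijets, and the derivatives of $\phi$ are taken at $(x_0,y_0)$.

Let $\tilde U$ be the quadratic polynomial whose value, gradient and Hessian at $x_0$ are $U(x_0)$, $D_x\phi$, $X-2\gamma I$. Define $\tilde W$ at $y_0$ in the same way from $W(y_0)$, $-D_y\phi$, $Y+2\gamma I$. At $(x_0,y_0)$, the function $\tilde U(x)-\tilde W(y)-\phi$ has zero gradient and Hessian at most $-\gamma I$, hence a local maximum. Since $F$ and $H$ are Lipschitz in the Hessian, $\tilde u=\psi\tilde U$ and $\tilde w=\psi\tilde W$ have the required properties for small $\gamma$. ∎

**Lemma 2.** *The function $v$ is Lipschitz on $\bar G$.*

*Proof.* Let $\omega(r)=1-e^{-mr}$ and $\ell=\operatorname{diam}G$. We choose $m>0$, and then $\Lambda$, so that $v(x)-v(y)-\Lambda\omega(|x-y|)\le0$ on $\bar G\times\bar G$. The constants $N$ below do not depend on $m$ or $\Lambda$.

Suppose this function has a positive maximum at $(x_0,y_0)$. Then $r=|x_0-y_0|>0$. Since $|v|\le C\Psi$ and $\omega(r)\ge\omega'(\ell)r$, both points lie in $G$ if $\Lambda\omega'(\ell)$ is large.

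Apply Lemma 1 with $u=w=v$, $F=H$, and $\psi=\theta=1$. Put $e=(x_0-y_0)/r$, $X=D^2\tilde u(x_0)$, and $Y=D^2\tilde w(y_0)$. Then $D\tilde u(x_0)=D\tilde w(y_0)=\Lambda\omega'(r)e$, and for all $\xi,\zeta\in\mathbb R^d$,
$$
X\xi\cdot\xi-Y\zeta\cdot\zeta\le\Lambda\omega'(r)\,S(\xi-\zeta)\cdot(\xi-\zeta),\qquad S=\frac{I-ee^*}{r}-m\,ee^*.
$$
Write $a=\frac\delta2ee^*+\tau^2$ with $\tau$ symmetric and positive definite. Since $\tau^2\ge\frac\delta2I$, the matrix $\tau$ is uniformly Lipschitz in $x$. Take for $(\xi,\zeta)$ the pair $\sqrt{\delta/2}\,(e,-e)$ and the pairs of corresponding columns of $\tau(x_0)$ and $\tau(y_0)$. Adding the resulting inequalities gives
$$
\operatorname{tr}\big(a(x_0)X-a(y_0)Y\big)\le\Lambda\omega'(r)(Nr-2\delta m).
$$
Since $b$, $cv$ and $f$ are bounded,
$$
-2\le H[\tilde u](x_0)-H[\tilde w](y_0)\le\Lambda\omega'(r)(N-2\delta m)+N.
$$
This is impossible if $2\delta m=N+1$ and $\Lambda\omega'(\ell)>N+2$. ∎

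## 3. The weighted comparison estimate

**Proposition 3.** *Let $w$ be Lipschitz on $\bar G$, with $H[w]\le0$ in $G$ and $w=0$ on $\partial G$. There are constants $N$ and $K_1$ with the following property. If $K\ge K_1$, $u\in C(\bar G)$, $F_K[u]\ge0$ in $G$, and $u=0$ on $\partial G$, then*
$$
u-w\le N\Psi/K\quad\text{in }G.
$$

*Proof.* Let $\mu\ge1$ be a constant, to be fixed in Step 4. The constants in $O(\cdot)$ depend only on $G$, $\Psi$, and the bounds and Lipschitz constants of the coefficients. In particular, **they do not depend on $\mu$**. The constants $N$, and the meaning of "$K$ large", may also depend on $\mu$, $\delta$, $P$ and $w$. No constant depends on $K$, $u$, $\alpha$, $\beta$, or the parameters $\varepsilon,\theta$ below.

Put $\eta=(1-e^{-\mu\Psi})/\mu$. In $G$,
$$
\Psi/N\le\eta\le\Psi,\qquad |D\eta|\le|D\Psi|,\qquad (L+c)\eta\le-\delta\mu e^{-\mu\Psi}|D\Psi|^2. \tag{2}
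$$
On $G\times G$ define
$$
s=\Psi(x),\qquad t=\Psi(y),\qquad r=|x-y|,\qquad Q=(s-t)^2+\eta(x)r^2.
$$
For $|m|\le C$, $y\in G$ and $k>0$, we have $P[m\Psi+kQ(\cdot,y)]\le N(1+k)$. Hence we can take $k=\kappa K$, with $\kappa>0$ independent of $K$, so that for large $K$
$$
P[m\Psi+kQ(\cdot,y)]\le K-1\ \text{ in }G\qquad\text{for all }|m|\le C,\ y\in G. \tag{3}
$$

**Step 1. Doubling the variables.** For $\varepsilon\in(0,1)$ put
$$
U=\frac{u-\varepsilon}{\Psi},\qquad W=\frac{w+\varepsilon}{\Psi},\qquad M=\sup_{G\times G}\Big\{U(x)-W(y)-\frac{kQ}{s}\Big\}.
$$
It suffices to prove $M\le N/k$. The proposition then follows by taking $x=y$ and letting $\varepsilon\downarrow0$. We may assume $M>0$.

By (1), $U\le C-\varepsilon/\Psi$ and $W\ge-C+\varepsilon/\Psi$. The supremum is therefore attained at some $(x_0,y_0)\in G\times G$. At this point $-C\le W$ and $W+M+kQ/s=U\le C$. With (2), this gives
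$$
|W|\le C,\qquad |W+M|\le C,\qquad r^2\le NQ/s\le N/k. \tag{4}
$$

**Step 2. The cut-off is inactive.** By monotonicity, $F_K[u-\varepsilon]\ge0\ge H[w+\varepsilon]$. Apply Lemma 1 to $u-\varepsilon$ and $w+\varepsilon$, with $\psi=\Psi$ and $\theta\in(0,1)$. Put $\tilde W=\tilde w/\Psi$. Then the $C^2$ function
$$
Z(x,y)=\tilde u(x)-s\,\big(\tilde W(y)+M\big)-kQ(x,y)
$$
has a local maximum, equal to zero, at $(x_0,y_0)$.

In particular, $(W(y_0)+M)\Psi+kQ(\cdot,y_0)$ touches $\tilde u$ from above at $x_0$. By (3) and (4), $P[\tilde u](x_0)-K\le-1<-\theta$. Consequently
$$
H[\tilde u](x_0)\ge-\theta,\qquad H[\tilde w](y_0)\le\theta. \tag{5}
$$

**Step 3. The computation.** Fix $\alpha,\beta$, and let $\Sigma$ be the $2d\times d_1$ matrix obtained by placing $\sigma(x)$ above $\sigma(y)$. For functions $\phi(x,y)$ put
$$
\mathcal A\phi=\tfrac12\operatorname{tr}(\Sigma\Sigma^*D^2\phi)+b(x)\cdot D_x\phi+b(y)\cdot D_y\phi,\qquad \nabla\phi=\Sigma^*D\phi.
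$$
On functions of $x$ alone or of $y$ alone, $\mathcal A$ acts as $L+c$. It obeys the product rule
$$
\mathcal A(\phi\chi)=\phi\,\mathcal A\chi+\chi\,\mathcal A\phi+\nabla\phi\cdot\nabla\chi.
$$
Since $\Psi\in C^3$ and $\sigma,b$ are bounded and Lipschitz,
$$
s-t,\quad \nabla s-\nabla t,\quad \mathcal As-\mathcal At\quad\text{are all }O(r). \tag{6}
$$

From now on all expressions are evaluated at $(x_0,y_0)$. Put
$$
\lambda=\frac st,\qquad z=\frac{|s-t|}{\sqrt{st}},\qquad R=r+z+z^2.
$$
The numbers $|1-\lambda|$ and $|1-\lambda^{-1}|$ have product $z^2$ and differ by $z^2$. The smaller is thus at most $z$, and the larger at most $z+z^2$. We record that
$$
(1-\lambda)(1-\lambda^{-1})=-z^2,\qquad |1-\lambda|\le R,\qquad |1-\lambda^{-1}|\le R. \tag{7}
$$

At the maximum, $\mathcal AZ\le0$. Expand this by the product rule, and eliminate $\mathcal A\tilde W$ using $\mathcal A\tilde w=t\mathcal A\tilde W+W\mathcal At+\nabla t\cdot\nabla\tilde W$. The result is
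$$
\mathcal A\tilde u-\lambda\mathcal A\tilde w\le M\mathcal As+W(\mathcal As-\lambda\mathcal At)+(\nabla s-\lambda\nabla t)\cdot\nabla\tilde W+k\mathcal AQ. \tag{8}
$$
The first term on the right is at most $-M$. The second is $O(R)$, by (4), (6) and (7).

For the third term, the equation $D_yZ=0$ reads
$$
sD\tilde W=2k\big[(s-t)D\Psi(y_0)+\eta(x_0)(x_0-y_0)\big].
$$
Using $0\le\eta(x_0)\le s$ and (6), we get
$$
\nabla\tilde W=2k\big[(1-\lambda^{-1})\nabla t+O(r)\big],\qquad \nabla s-\lambda\nabla t=(1-\lambda)\nabla t+O(r).
$$
Since $|\nabla t|^2\ge2\delta|D\Psi(y_0)|^2$, formula (7) yields the key inequality
$$
(\nabla s-\lambda\nabla t)\cdot\nabla\tilde W\le-4\delta k\,|D\Psi(y_0)|^2z^2+O(krR). \tag{9}
$$

For the fourth term, each of the following is $O(r^2)$, where $\|\cdot\|$ is the Frobenius norm:
$$
\begin{aligned}
\mathcal A\big((s-t)^2\big)&=2(s-t)(\mathcal As-\mathcal At)+|\nabla s-\nabla t|^2,\\
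\mathcal A(r^2)&=\|\sigma(x_0)-\sigma(y_0)\|^2+2(x_0-y_0)\cdot(b(x_0)-b(y_0)),\\
\nabla(r^2)&=2(\sigma(x_0)-\sigma(y_0))^*(x_0-y_0).
\end{aligned}
$$
By the product rule and (2),
$$
\mathcal AQ\le-\delta\mu e^{-\mu s}|D\Psi(x_0)|^2r^2+O(r^2). \tag{10}
$$

It remains to treat $c$ and $f$. Since $Z=0$, we have $\tilde u\ge sW=\lambda\tilde w$. As $c\ge0$,
$$
-c(x_0)\tilde u+\lambda c(y_0)\tilde w\le sW\big(c(y_0)-c(x_0)\big)=O(r),\qquad f(x_0)-\lambda f(y_0)=O(R). \tag{11}
$$

By (5), and because $\lambda>0$,
$$
-(1+\lambda)\theta\le H[\tilde u](x_0)-\lambda H[\tilde w](y_0)\le\sup_{\alpha,\beta}\big\{(L\tilde u+f)(x_0)-\lambda(L\tilde w+f)(y_0)\big\}.
$$
Insert (8)–(11) and let $\theta\downarrow0$; the point $(x_0,y_0)$ does not depend on $\theta$. We obtain
$$
M\le N_1(1+kr)(r+z+z^2)-\delta k\Big(4|D\Psi(y_0)|^2z^2+\mu e^{-\mu s}|D\Psi(x_0)|^2r^2\Big), \tag{12}
$$
with a constant $N_1>0$ that is independent of $\mu$.

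**Step 4. Conclusion.** Fix $\mu=(1+N_1/\delta)^2$. Since $|D\Psi|\ge1$ on $\partial G$, there is $\rho>0$ such that
$$
e^{-\mu\Psi}|D\Psi|^2\ge\tfrac12\quad\text{on }G\cap\{\Psi\le2\rho\}.
$$
By (4), $r\le Nk^{-1/2}$. For large $K$ we therefore have $|s-t|\le\rho$ and $N_1(1+kr)\le\delta k$. The first of these inequalities leaves two cases.

*Case 1: $s,t\le2\rho$.* Use (12), then the inequality $N_1rz\le\frac\delta2z^2+\frac{N_1^2}{2\delta}r^2$ and the choice of $\mu$:
$$
\begin{aligned}
M&\le N_1(r+z)+k\Big(N_1r^2+N_1rz-\delta z^2-\frac{\delta\mu}2r^2\Big)\\
&\le N_1(r+z)-\frac{\delta k}2(r^2+z^2)\ \le\ \frac{N_1^2}{\delta k}.
\end{aligned}
$$

*Case 2: $s,t\ge\rho$.* On $G\cap\{\Psi\ge\rho\}$ the function $W$ is Lipschitz, uniformly in $\varepsilon$. Comparing the points $(x_0,y_0)$ and $(x_0,x_0)$ in the definition of $M$ gives
$$
kr^2/N\le kQ/s\le W(x_0)-W(y_0)\le Nr.
$$
Thus $r\le N/k$, and $z\le|s-t|/\rho\le N/k$. Dropping the nonpositive term in (12), we get $M\le N/k$. ∎

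## 4. Proof of the Theorem

*Lower bound.* Fix $K\ge1$. The function $u_K$ is Lipschitz and satisfies $H[u_K]\le0$, while $F_{K'}[v]\ge0$ for every $K'$. Apply Proposition 3 with $w=u_K$, $u=v$, and $K'$ in place of $K$. Letting $K'\to\infty$ gives $v\le u_K$.

*Upper bound.* By Lemma 2, Proposition 3 applies with $w=v$ and $u=u_K$. It gives $u_K-v\le N\Psi/K$ for $K\ge K_1$, with $N$ and $K_1$ independent of $K$.

For $1\le K\le K_1$, the bound $|Du_K|\le NK_1$ and the zero boundary values give $|u_K|\le N\Psi$. Since also $|v|\le C\Psi$, we obtain $u_K-v\le N\Psi\le NK_1\Psi/K$. ∎
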